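\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{claimno}
\newcommand{\sta}[2]{\par\medskip\refstepcounter{claimno}\label{#1}%
  \noindent(\theclaimno) \emph{#2}\par\medskip}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\def\dd{\hbox{-}}

\title[Walls and claws without strip decompositions]
{Tree independence number:\\ walls and claws without strip decompositions}
\author{Claude}
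\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the graphs that have no induced $K_{t,t}$, no induced subdivided claw
$S_{t,t,t}$, and no induced line graph of a subdivided $t\times t$-wall.
Chudnovsky, Codsi, Lokshtanov, Milani\v{c}, and Sivashankar showed that such a
graph on $n$ vertices has tree independence number at most $c(t)\log^4 n$, and
Hajebi and Spirkl later removed the dependence on $n$. We give a short proof of
the stronger result, with the bound $t^{O(t)}$. It uses neither the
three-in-a-tree theorem nor Ramsey's theorem. Apart from basic facts on tree
decompositions, we assume only the grid theorem, Menger's theorem, and the
minimax theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our graphs are finite, without loops or parallel edges, and $\log$ is the binary
logarithm. We identify a set $X$ of vertices of a graph $G$ with the subgraph it
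induces. In particular, paths in $G$ are induced. The \emph{interior} of a path
consists of its vertices other than its ends. We write $N[X]$ for the set of
vertices that lie in $X$ or have a neighbor in $X$, and $N(X)=N[X]\sm X$. Sets
$X$ and $Y$ are \emph{anticomplete} if $N[X]\cap Y=\emptyset$. The
\emph{stability number} $\alpha(X)$ is the size of a largest stable subset of
$X$. A graph is \emph{$\mathcal{H}$-free} if it has no induced copy of a graph
in $\mathcal{H}$.

A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called a
\emph{bag}, to each node of a tree, so that the ends of each edge of $G$ share a
bag, and the nodes whose bags contain any given vertex form a non-empty subtree.
The \emph{treewidth} of $G$ is the least $k$ such that in some tree
decomposition all bags have size at most $k+1$. The \emph{tree independence
number} of $G$ is the least $k$ such that in some tree decomposition all bags
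have stability number at most $k$. This parameter comes from \cite{DMS,Yolov}.
When it is bounded, \textsc{Maximum Weight Independent Set} can be solved in
polynomial time.

Dallard et al.~\cite{DKKMMSW} conjectured that the tree independence number is
bounded once we exclude a complete bipartite graph, a forest with at most three
leaves in each component, and the line graph of such a forest. Let $S_{t,t,t}$
be the tree formed by three $t$-edge paths with a common end. Let $\cL_t$
consist of the line graphs of the subdivisions of the $t\times t$-wall
$W_{t\times t}$ (the hexagonal grid), and write $\cM_t$ for the class of
$\cL_t\cup\{S_{t,t,t},K_{t,t}\}$-free graphs. As a step toward the conjecture,
Chudnovsky, Codsi, Lokshtanov, Milani\v{c}, and Sivashankar proved:

\begin{theorem}[\cite{CCLMS}]\label{thm:log}
For each integer $t\ge1$ there is a constant $c$ such that the tree independence
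number of a graph in $\cM_t$ with $n\ge2$ vertices is at most $c\log^4n$.
\end{theorem}

Their proof first finds a balanced separator inside the neighborhood of a
bounded number of vertices. This step, like the related result of \cite{BMNP},
rests on the three-in-a-tree theorem and its extended strip decompositions
\cite{CS}. The separator is then improved by two rounds of a layering argument,
and the proof ends with a Ramsey-type theorem on connected subgraphs.

Hajebi and Spirkl \cite{HS} settled the conjecture, and in doing so removed the
factor $\log^4 n$. Their tools include the hypergraph and product Ramsey
theorems and a partition theorem for unions of $K_{t,t}$-free graphs. Our
purpose is to give a short and elementary proof of their bound, and hence of
Theorem~\ref{thm:log}.

\begin{theorem}\label{thm:main}
For each integer $t\ge1$ there is a constant $c(t)=t^{O(t)}$ such that the tree
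independence number of every graph in $\cM_t$ is at most $c(t)$.
\end{theorem}

The theorem of \cite{HS} also allows the excluded forest to be disconnected, and
we recover this in Corollary~\ref{cor:multi}. Graphs in $\cM_1$ have no edges,
so \emph{from now on $t\ge2$ is a fixed integer}.

\subsection{Proof outline and organization}

A \emph{weight function} on $G$ is a map $w\colon V(G)\to[0,1]$ of total weight
at most $1$. A set is \emph{heavy} if its weight exceeds $\frac12$, so any two
heavy sets meet. A set $X$ is a \emph{$w$-balanced separator} if $G\sm X$ has no
heavy component. We use the following standard reduction (compare Lemma~7.1 of
\cite{TI2}); a proof is included in Section~\ref{sec:end}.

\begin{lemma}\label{lem:reduction}
Let $s\ge1$ be an integer. If $G$ has a $w$-balanced separator of stability
number at most $s$ for every weight function $w$, then its tree independence
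number is at most $5s+1$.
\end{lemma}

Thus Theorem~\ref{thm:main} follows from:

\begin{theorem}\label{thm:sep}
There is an integer $s=t^{O(t)}$ such that every $G\in\cM_t$ has, for every
weight function $w$, a $w$-balanced separator of stability number at most $s$.
\end{theorem}

Given $G$ and $w$, we say that $X$ \emph{shields} $Y$ if no heavy component of
$G\sm X$ meets $N[Y]$. The \emph{order} of $Y$ is
\[
\rho(Y)=\min\{\alpha(X)\colon X\subseteq V(G)\text{ shields }Y\},
\]
and the order of a vertex $v$ is $\rho(\{v\})$. If $X$ shields $Y$, then every
superset of $X$ shields every subset of $Y$. Consequently
\[
\rho(Y)\le\rho(Y\cup Y')\le\rho(Y)+\rho(Y'),
\]
which we use without further comment. By an argument of Gy\'arf\'as, there is a
path $P$ such that $N[P]$ is a balanced separator. Every set that shields $P$ is
then a balanced separator too. So our task is to bound the order of a path.

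We first deal with single vertices, and here walls play no role.
Section~\ref{sec:hit} shows that in a $K_{t,t}$-free graph, a family of sets of
bounded size has many pairwise anticomplete members or a hitting set of bounded
stability number. This is the key lemma of Hajebi and Spirkl
\cite[Lemma~6.2]{HS}, reproved with better bounds in \cite{HS2}. We obtain it
from an averaging argument and the minimax theorem, following the scheme that
Alon and Kleitman \cite{AK} and Alon \cite{Alon} used for piercing problems.
(Linear programming duality was applied to the tree independence number in
\cite{CEL}.) In Section~\ref{sec:vertices} we deduce that the vertices of large
order form a set of bounded stability number, which we may delete. This
statement also follows from \cite[Theorem~3.1]{HS}, and the plan of assembling a
subdivision from short anticomplete paths appears in that paper as well.

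The main new step is the passage from vertices to paths, which takes the place
of the three-in-a-tree theorem. Call a connected set \emph{deep} if each of its
neighbors starts a $t$-edge path into it. In Section~\ref{sec:deep} we take
pairwise anticomplete deep sets, join two of them when they have a common
neighbor, and show that the resulting graph has bounded treewidth. In
Section~\ref{sec:paths} we cut a path of large order into deep pieces, and group
these into intervals of large order. We then enlarge the deep sets, one path at
a time, so as to link every two intervals by many disjoint paths of the
auxiliary graph. This contradicts the bound on its treewidth. Splitting a path
into parts of large order and linking them in pairs is an idea from the study of
brambles; see Reed and Wood \cite{RW}. Section~\ref{sec:end} combines the two
steps.

\section{Hitting sets of small stability number}\label{sec:hit}

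For a stable set $I$, let $U(I)$ be the set of vertices with at least $t$
neighbors in $I$. We begin with a well-known observation.

\begin{lemma}\label{lem:U}
If $I$ is a stable set in a $K_{t,t}$-free graph, then $\alpha(U(I))\le|I|^t$.
\end{lemma}

\begin{proof}
The common neighbors of any $t$ vertices of $I$ include no stable set of size
$t$. Hence $\alpha(U(I))\le(t-1)\binom{|I|}{t}\le|I|^t$.
\end{proof}

For integers $d\ge1$ and $m\ge2$, let $a(d,m)=d(td^2m^2)^{t+1}$.

\begin{lemma}\label{lem:hit}
Let $G$ be $K_{t,t}$-free, and let $\cF$ be a family of non-empty subsets of
$V(G)$, each of size at most $d$. If $\cF$ has no $m$ pairwise anticomplete
members, then some set of stability number at most $a(d,m)$ meets every member
of $\cF$.
\end{lemma}

\begin{proof}
We may assume that $\cF\ne\emptyset$. Let $p=td^2m^2$.

\sta{st:frac}{For every probability distribution on $\cF$, some set $X$ with
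$\alpha(X)\le p^t$ meets a random member of $\cF$ with probability at least
$1/p$.}

Let $F,F'$ be independent random members. Among $m$ independent samples some two
are not anticomplete, so the union bound gives
$\PP(F'\cap N[F]\ne\emptyset)\ge2/m^2$. Let
\[
B=\Bigl\{v\in V(G)\colon \PP(v\in N[F])\ge\frac1{dm^2}\Bigr\}.
\]
A fixed member of $\cF$ that avoids $B$ meets $N[F]$ with probability at most
$1/m^2$. Therefore $\PP(F'\cap B\ne\emptyset)\ge1/m^2$, and if $\alpha(B)<p$ we
may take $X=B$.

Otherwise let $I\subseteq B$ be a stable set of size $p$. Then
$\EE|I\cap N[F]|\ge p/(dm^2)=td$. Since $t\ge2$, every vertex $v\notin U(I)$
satisfies $|I\cap N[v]|\le t-1$. So $|I\cap N[F]|\le(t-1)d$ whenever $F$ avoids
$U(I)$, and
\[
td\le(t-1)d+p\cdot\PP(F\cap U(I)\ne\emptyset).
\]
By Lemma~\ref{lem:U} we may take $X=U(I)$. This proves \eqref{st:frac}.
\medskip

Consider the finite game in which one player picks $F\in\cF$, the other picks a
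set $X$ with $\alpha(X)\le p^t$, and the latter wins if the two sets meet. By
\eqref{st:frac} and the minimax theorem, there is a random set $X$, always with
$\alpha(X)\le p^t$, that meets each fixed $F\in\cF$ with probability at least
$1/p$. Let
\[
X^*=\Bigl\{v\in V(G)\colon \PP(v\in X)\ge\frac1{dp}\Bigr\}.
\]
Every member of $\cF$ meets $X^*$, because it has at most $d$ vertices. If
$J\subseteq X^*$ is stable, then $|J|/(dp)\le\EE|J\cap X|\le p^t$. Thus
$\alpha(X^*)\le dp^{t+1}=a(d,m)$.
\end{proof}

\section{Vertices of large order}\label{sec:vertices}

A \emph{leg at} a vertex $v$ is a set $\{v_1,\dots,v_t\}$ such that
$v\dd v_1\dd\cdots\dd v_t$ is a path in $G$. In an $S_{t,t,t}$-free graph, no
vertex has three pairwise anticomplete legs.

\begin{theorem}\label{thm:vertices}
There is an integer $b=t^{O(t)}$ such that, for every
$\{S_{t,t,t},K_{t,t}\}$-free graph $G$ and every weight function on $G$, the set
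of vertices of order greater than $b$ has stability number less than $9t^4$.
\end{theorem}

\begin{proof}
Let $m=9t^4$ and $b=m+m^t+m\cdot a(t,3)+a(tm^2,3t)$. Suppose that $I$ is a
stable set of $m$ vertices of order greater than $b$. For each $y\in I$,
Lemma~\ref{lem:hit} gives a set $X_y$ with $\alpha(X_y)\le a(t,3)$ that meets
every leg at $y$. Let
\[
X_0=I\cup U(I)\cup\bigcup_{y\in I}X_y .
\]
A \emph{link} is a path between two distinct vertices of $I$ whose interior
avoids $X_0$. The interior of a link is non-empty. It has fewer than $t$
vertices, since it contains no leg at either end. As it also avoids $U(I)$,
fewer than $t^2$ vertices of $I$ have a neighbor in it. A \emph{web} is the
union of the interiors of $\binom m2$ links, one for each pair of vertices of
$I$. So a web is non-empty and has at most $tm^2$ vertices.

\sta{st:webs}{There are $3t$ pairwise anticomplete webs.}

If not, then by Lemma~\ref{lem:hit} some set $X$ with $\alpha(X)\le a(tm^2,3t)$
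meets every web. By Lemma~\ref{lem:U} we have $\alpha(X\cup X_0)\le b$, so
$X\cup X_0$ shields no vertex of $I$. Hence $G\sm(X\cup X_0)$ has a heavy
component, necessarily unique, and every vertex of $I$ has a neighbor in it.
This component contains a web and avoids $X$, a contradiction. This proves
\eqref{st:webs}.
\medskip

Assign these webs to the $3t$ edges of $S_{t,t,t}$, and for each web fix the
links that define it. Let $\phi\colon V(S_{t,t,t})\to I$ be a uniformly random
injection. For each edge $e=uv$, let $P_e$ be the link between $\phi(u)$ and
$\phi(v)$ in the web assigned to $e$. Let $x\ne u,v$ be a third vertex of
$S_{t,t,t}$. Given $\phi(u)$ and $\phi(v)$, the probability that $\phi(x)$ has a
neighbor in the interior of $P_e$ is less than $t^2/(m-2)$. There are $3t(3t-1)$
pairs $(e,x)$, and $3t(3t-1)t^2\le m-2$, so for some $\phi$ none of these events
occurs. The paths $P_e$ then form an induced subdivision of $S_{t,t,t}$. This
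contains an induced $S_{t,t,t}$, a contradiction.
\end{proof}

\section{Deep sets and walls}\label{sec:deep}

A non-empty connected set $C\subseteq V(G)$ is \emph{deep} if it contains a leg
at every vertex of $N(C)$.

\begin{lemma}\label{lem:deep}
Let $G$ be $S_{t,t,t}$-free.
\begin{enumerate}
\item[(a)] Every connected set that contains a deep set is deep.
\item[(b)] No vertex has a neighbor in each of three pairwise anticomplete deep
sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $C$ be deep, let $C'\supseteq C$ be connected, and let
$v\in N(C')$. Take a shortest path in $C'\cup\{v\}$ from $v$ to $N[C]$. Its last
vertex $u$ (possibly $u=v$) lies in $N(C)$, and the rest of it is anticomplete
to $C$. Appending a leg at $u$ in $C$ gives a path with at least $t$ edges, so
$C'$ contains a leg at $v$.

A vertex as in (b) would lie in none of the three sets, and so would have three
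pairwise anticomplete legs.
\end{proof}

We use the grid theorem of Robertson and Seymour \cite{RS}, with the polynomial
bound of Chekuri and Chuzhoy \cite{CC}. The polynomial bound matters only for
the estimate $t^{O(t)}$.

\begin{theorem}[\cite{CC,RS}]\label{thm:grid}
There is a positive integer $k=t^{O(1)}$ such that every graph of treewidth at
least $k$ has a subdivision of $W_{t\times t}$ as a (not necessarily induced)
subgraph.
\end{theorem}

We keep this value of $k$ for the rest of the paper.

\begin{lemma}\label{lem:wall}
Let $G$ be $\cL_t\cup\{S_{t,t,t}\}$-free. Let $H$ be a graph, and let
$(C_v\colon v\in V(H))$ be pairwise anticomplete deep sets in $G$ such that
$N(C_u)\cap N(C_v)\ne\emptyset$ for every $uv\in E(H)$. Then $H$ has treewidth
less than $k$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:grid} we may pass to a subgraph and assume that
$H$ is a subdivision of $W_{t\times t}$. In particular, $H$ has maximum degree
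at most three. For each edge $e=uv$ of $H$, choose $x_e\in N(C_u)\cap N(C_v)$.
This vertex lies in none of our deep sets, and by Lemma~\ref{lem:deep}(b) it is
anticomplete to all of them except $C_u$ and $C_v$. So the vertices $x_e$ are
distinct.

\sta{st:nonadj}{If $e,f\in E(H)$ have no common end, then $x_e$ and $x_f$ are
non-adjacent.}

Let $e=uv$, and let $z$ be an end of $f$. The sets $C_u$, $C_v$ and
$C_z\cup\{x_f\}$ are pairwise anticomplete, and deep by
Lemma~\ref{lem:deep}(a). By Lemma~\ref{lem:deep}(b), $x_e$ has no neighbor in
the third. This proves \eqref{st:nonadj}.
\medskip

For $v\in V(H)$, let $Z_v=\{x_e\colon e\text{ is incident with }v\}$, and let
$R_v$ be a minimal connected set with $Z_v\subseteq R_v\subseteq C_v\cup Z_v$.

\sta{st:star}{$R_v$ is the line graph of a subdivision of $K_{1,\deg(v)}$, with
$Z_v$ corresponding to the pendant edges.}

If $\deg(v)\le2$, then $R_v$ is a path whose set of ends is $Z_v$, as required.
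Let $\deg(v)=3$. For each edge $uv$ of $H$, take a leg at $x_{uv}$ in $C_u$. If
$R_v$ were a tree, then together with these three legs it would induce a tree
containing $S_{t,t,t}$. So $R_v$ has a $2$-connected block $K$. Deleting the
edges of $K$ splits $R_v$ into components $Q_y$, one for each $y\in K$. Since
$R_v\sm Q_y$ is connected, minimality implies that each $Q_y$ meets $Z_v$. Hence
$K$ is a triangle, and each $Q_y$ contains exactly one vertex of $Z_v$. By
minimality again, $Q_y$ is a path from $y$ to that vertex, possibly of length
zero. This proves \eqref{st:star}.
\medskip

For distinct $u,v\in V(H)$, the set $R_u\cap R_v$ is $\{x_{uv}\}$ if
$uv\in E(H)$, and is empty otherwise. By \eqref{st:nonadj} and the first
paragraph, every edge of $G$ with both ends in $\bigcup_vR_v$ lies within a
single $R_v$. So by \eqref{st:star}, $\bigcup_vR_v$ induces the line graph of a
subdivision of $H$. This graph is in $\cL_t$, a contradiction.
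\end{proof}

\section{From vertices to paths}\label{sec:paths}

Throughout this section, $G$ is an $\cL_t\cup\{S_{t,t,t}\}$-free graph with a
weight function, and $b\ge1$ is an integer such that \emph{every vertex of $G$
has order at most $b$}. Our goal is:

\begin{theorem}\label{thm:paths}
Every path in $G$ has order at most $600t^2b^3k^4$.
\end{theorem}

The following lemma handles the paths that are not deep.

\begin{lemma}\label{lem:near}
Let $x\ge1$, and let $Y\subseteq V(G)$ with $\rho(Y)\le x$. If every $t$-vertex
subpath of a path $P$ meets $N[Y]$, then $\rho(P)\le4tbx$. In particular, every
path that is not deep has order at most $4tb^2$.
\end{lemma}

\begin{proof}
Let $X$ shield $Y$, with $\alpha(X)\le x$. Since $P$ is bipartite,
$|P\cap X|\le2x$, and so $P\sm X$ has at most $2x+1$ components. A component
with at least $t$ vertices meets $N[Y]$, and therefore lies in a component of
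$G\sm X$ that is not heavy. Hence $X$ shields the union of these long
components. At most $(2x+1)t$ vertices of $P$ remain, so
$\rho(P)\le x+(2x+1)tb\le4tbx$.

Now suppose that $P$ contains no leg at some $v\in N(P)$. A maximal subpath of
$P$ avoiding $N[v]$ is preceded or followed on $P$ by a neighbor of $v$. It has
fewer than $t$ vertices, as otherwise that neighbor would start a leg at $v$. So
the first statement applies with $Y=\{v\}$ and $x=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $r=4tb^2$ and $M=12rk^3$. A \emph{seed} is a deep path of order at most
$2r$. Every deep path begins with a seed: its shortest deep initial subpath has
order at most $r+b\le2r$, by Lemma~\ref{lem:near}.

Let $P$ be a path in $G$. As long as what remains of $P$ is deep, remove from it
an initial seed, together with the next vertex if there is one. This produces
pairwise anticomplete seeds $S_1,\dots,S_n$ with
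$N(S_i)\cap N(S_{i+1})\ne\emptyset$ for $i<n$. Let $Y$ be their union. The
removed part of $P$ lies in $N[Y]$, and the remaining part has order at most
$r$. If $\rho(Y)\le3kM$, then Lemma~\ref{lem:near} gives
\[
\rho(P)\le 4tb\cdot3kM+r\le600t^2b^3k^4 .
\]
So we assume that $\rho(Y)>3kM$, and derive a contradiction.

Starting from $S_1$, repeatedly cut off a shortest interval of the sequence
$S_1,\dots,S_n$ whose union has order greater than $M$. Each such union has
order at most $M+2r\le2M$, and the union of the seeds left at the end has order
at most $M$. Since $\rho(Y)>(2k+1)M$, we obtain at least $k+1$ intervals. Call
the first $k+1$ of them $\cT_0,\dots,\cT_k$.

Extend $\{S_1,\dots,S_n\}$ to a maximal family $\cS$ of pairwise anticomplete
seeds. A path anticomplete to all members of $\cS$ contains no seed, and so is
not deep. By Lemma~\ref{lem:near}:

\sta{st:outside}{Every path that is anticomplete to all members of $\cS$ has
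order at most $r$.}

Let $H$ be a graph with vertex set $\cS$. A \emph{realization} of $H$ is a
family $(C_S\colon S\in\cS)$ of pairwise anticomplete connected sets in $G$,
with $S\subseteq C_S$ for all $S$, such that $N(C_S)\cap N(C_{S'})\ne\emptyset$
for every edge $SS'$ of $H$. If there is one, $H$ is \emph{realizable}. The sets
$C_S$ are deep by Lemma~\ref{lem:deep}(a), so realizable graphs have treewidth
less than $k$ by Lemma~\ref{lem:wall}.

\sta{st:prune}{Every realizable graph $H$ has a realization with
$\rho(C_S)\le2r(1+\deg_H(S))$ for all $S\in\cS$.}

Take any realization, and for each edge $e=SS'$ choose
$x_e\in N(C_S)\cap N(C_{S'})$. For each end $S$ of $e$, let $Q_{e,S}$ be the
interior of a shortest path from $x_e$ to $S$ in $C_S\cup\{x_e\}$. If $Q_{e,S}$
is non-empty, then apart from its last vertex it is anticomplete to all members
of $\cS$. So $\rho(Q_{e,S})\le r+b\le2r$ by \eqref{st:outside}. Replace each
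$C_S$ by its subset $S\cup\bigcup_eQ_{e,S}$, where $e$ ranges over the edges at
$S$. This set is connected and contains a neighbor of each such $x_e$. This
proves \eqref{st:prune}.
\medskip

Let $\kappa_{ij}(H)$ be the maximum number of vertex-disjoint paths of $H$ from
$\cT_i$ to $\cT_j$. The graph on $\cS$ with edges $S_1S_2,\dots,S_{n-1}S_n$ is
realized by the seeds themselves. Among all realizable graphs containing these
edges, choose $H_0$ with $\sum_{i<j}\kappa_{ij}(H_0)$ maximum and, subject to
this, with as few edges as possible. Deleting edges preserves realizability, so
the edges of $H_0$ are covered by one path and $\binom{k+1}2$ families of
vertex-disjoint paths. Thus $H_0$ has maximum degree at most
$2+k(k+1)\le4k^2$.

\sta{st:pair}{There exist $i<j$ with $\kappa_{ij}(H_0)\le k$.}

Take a tree decomposition of $H_0$ with bags of size at most $k$. Each $\cT_i$
is connected in $H_0$, so the nodes whose bags meet $\cT_i$ form a subtree. No
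bag meets all of the disjoint sets $\cT_0,\dots,\cT_k$. By the Helly property of
subtrees, the subtrees of some $\cT_i$ and $\cT_j$ are disjoint. Any bag on the
path of the tree joining these two subtrees meets every path of $H_0$ from
$\cT_i$ to $\cT_j$. This proves \eqref{st:pair}.
\medskip

Fix such $i,j$, and write $\kappa=\kappa_{ij}(H_0)$. Let $H\supseteq H_0$ be
realizable. By the choice of $H_0$, we have $\kappa_{ij}(H)=\kappa$. A
\emph{cut} of $H$ is a pair $(\cA,\cB)$ with $\cA\cup\cB=\cS$,
$\cT_i\subseteq\cA$ and $\cT_j\subseteq\cB$, such that $H$ has no edge between
$\cA\sm\cB$ and $\cB\sm\cA$. Its \emph{size} is $|\cA\cap\cB|$. By Menger's
theorem, the minimum size of a cut is $\kappa$. If $(\cA,\cB)$ and $(\cA',\cB')$
are minimum cuts, then $(\cA\cap\cA',\cB\cup\cB')$ and
$(\cA\cup\cA',\cB\cap\cB')$ are cuts whose sizes sum to $2\kappa$, so they are
minimum too. Hence $H$ has a \emph{leftmost} minimum cut $(\cA,\cB)$, meaning
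that $\cA\subseteq\cA'$ and $\cB\supseteq\cB'$ for every minimum cut
$(\cA',\cB')$.

\sta{st:augment}{Let $H\supseteq H_0$ be realizable, and let $(\cA,\cB)$ be a
minimum cut of $H$ such that every member of $\cA\cap\cB$ has degree at most
$5k^2$. Then $H+SS'$ is realizable for some $S\in\cA\sm\cB$ and
$S'\in\cB\sm\cA$.}

Take a realization as in \eqref{st:prune}. Let $A$, $Z$ and $B$ be the unions of
its sets indexed by $\cA\sm\cB$, $\cA\cap\cB$ and $\cB\sm\cA$, respectively.
Then $\rho(Z)\le k\cdot2r(1+5k^2)\le M$. Let $X$ shield $Z$, with
$\alpha(X)\le M$. The set $A\cup Z$ contains all seeds of $\cT_i$, and $B\cup Z$
contains all seeds of $\cT_j$, so $X$ shields neither. Hence $G\sm X$ has a
heavy component that avoids $N[Z]$ and meets both $N[A]$ and $N[B]$.

Let $Q=q_1\dd\cdots\dd q_\ell$ be a shortest path from $N[A]$ to $N[B]$ in this
component. Then $Q\cap N[A]=\{q_1\}$ and $Q\cap N[B]=\{q_\ell\}$. Since $A$ is
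anticomplete to $B$, it follows that $q_1\notin A$ and $q_\ell\notin B$. Choose
$S\in\cA\sm\cB$ and $S'\in\cB\sm\cA$ with $q_1\in N(C_S)$ and
$q_\ell\in N(C_{S'})$. If $\ell=1$, we already have a realization of $H+SS'$.

Let $\ell>1$. The set $C_{S'}\cup(Q\sm\{q_1\})$ is deep by
Lemma~\ref{lem:deep}(a), is anticomplete to $A$, and contains a neighbor of
$q_1$. So by Lemma~\ref{lem:deep}(b), $q_1$ has no neighbor in $A\sm C_S$.
Therefore $Q\sm\{q_\ell\}$ is anticomplete to every set of the realization other
than $C_S$. Adding $Q\sm\{q_\ell\}$ to $C_S$ gives another realization of $H$,
and now $q_\ell\in N(C_S)\cap N(C_{S'})$. This proves \eqref{st:augment}.
\medskip

We finish by showing that \eqref{st:augment} can be applied forever. Suppose
that $H_0,\dots,H_h$ have been constructed, where $H_g$ has leftmost minimum cut
$(\cA_g,\cB_g)$, and for $g<h$ the graph $H_{g+1}=H_g+U_gV_g$ is obtained by
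applying \eqref{st:augment} to this cut, with $U_g\notin\cB_g$ and
$V_g\notin\cA_g$. Every minimum cut of $H_{g+1}$ is a minimum cut of $H_g$, so
\[
\cA_0\subseteq\dots\subseteq\cA_h
\qquad\text{and}\qquad
\cB_0\supseteq\dots\supseteq\cB_h .
\]
In particular, none of $U_0,\dots,U_{h-1}$ lies in $\cB_h$. Also
$U_g\notin\cB_{g+1}$, so its neighbor $V_g$ lies in $\cA_{g+1}\sm\cA_g$, and
hence $V_0,\dots,V_{h-1}$ are distinct. Thus each member of $\cA_h\cap\cB_h$ is
an end of at most one added edge, and has degree at most $4k^2+1\le5k^2$ in
$H_h$. So \eqref{st:augment} applies to $(\cA_h,\cB_h)$ and yields $H_{h+1}$.
Each step adds a new edge on the finite vertex set $\cS$, a contradiction.
\end{proof}

\section{Completing the proof}\label{sec:end}

The last ingredient is the path argument of Gy\'arf\'as \cite{Gyarfas}, in the
weighted form used in \cite{CPPT}.

\begin{lemma}\label{lem:gyarfas}
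Let $w$ be a weight function on a graph $G$ with a heavy component. Then $N[P]$
is a $w$-balanced separator for some path $P$ in $G$.
\end{lemma}

\begin{proof}
Let $D_0$ be the heavy component of $G$, and let $p_1\in D_0$. Suppose we have a
path $p_1\dd\cdots\dd p_i$ such that $N[p_i]$ meets the heavy component
$D_{i-1}$ of $G\sm N[\{p_1,\dots,p_{i-1}\}]$. If $G\sm N[\{p_1,\dots,p_i\}]$ has
no heavy component, we stop. Otherwise its heavy component $D_i$ is a proper
subset of $D_{i-1}$, so there is a vertex $p_{i+1}\in D_{i-1}\cap N(D_i)$. This
vertex lies in $N[\{p_1,\dots,p_i\}]$ but not in $N[\{p_1,\dots,p_{i-1}\}]$, and
it differs from $p_i$, which has no neighbor in $D_i$. So
$p_1\dd\cdots\dd p_{i+1}$ is a path, and we continue. The process ends because
$G$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $b$ be as in Theorem~\ref{thm:vertices}, and let
$s=9t^4+600t^2b^3k^4=t^{O(t)}$. Let $Z$ be the set of vertices of $G$ of order
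greater than $b$, so $\alpha(Z)<9t^4$. Let $G'=G\sm Z$, weighted by the
restriction of $w$. We may assume that $G'$ has a heavy component, since
otherwise $Z$ is the required separator.

If $X$ shields a vertex of $G'$ in $G$, then $X\sm Z$ shields it in $G'$. So
every vertex of $G'$ has order at most $b$ in $G'$. Let $P$ be the path in $G'$
given by Lemma~\ref{lem:gyarfas}. By Theorem~\ref{thm:paths}, some set $X$ with
$\alpha(X)\le600t^2b^3k^4$ shields $P$ in $G'$. A heavy component of $G'\sm X$
would lie in a heavy component of $G'\sm N[P]$, and there is none. Hence
$X\cup Z$ is a $w$-balanced separator of $G$, and $\alpha(X\cup Z)\le s$.
\end{proof}

To deduce Theorem~\ref{thm:main}, it remains to prove the reduction stated in
the introduction.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We show by induction on $|D|$ that if $D$ is connected and
$\alpha(N(D))\le4s+1$, then $N[D]$ has a tree decomposition in which all bags
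have stability number at most $5s+1$ and some bag contains $N(D)$. The lemma
follows by applying this to the components of $G$.

It suffices to find a non-empty $Y\subseteq D$ with $\alpha(Y)\le s$ such that
$\alpha(N(D'))\le4s+1$ for every component $D'$ of $D\sm Y$. Indeed, we can then
decompose each $N[D']$ by induction, and join its bag containing $N(D')$ to one
new bag $N(D)\cup Y$.

If $\alpha(N(D))\le4s$, let $Y$ consist of any one vertex of $D$. Otherwise take
a stable set $I\subseteq N(D)$ of size $4s+1$, and a balanced separator $X$ for
the weight function that gives $1/|I|$ to each vertex of $I$, with
$\alpha(X)\le s$. Let $Y=X\cap D$. Let $D'$ be a component of $D\sm Y$, and let
$K$ be the component of $G\sm X$ containing it. Since $|I\cap K|\le2s$ and
$|I\cap X|\le s$, at least $s+1$ vertices of $I$ are anticomplete to $K$. So
$\alpha(N(D)\cap K)\le3s$. As $N(D')\subseteq X\cup(N(D)\cap K)$, we get
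$\alpha(N(D'))\le4s$. In particular $D$ is not a component of $D\sm Y$, so $Y$
is non-empty.
\end{proof}

Finally, we obtain the version for disconnected forests proved in \cite{HS}.

\begin{corollary}\label{cor:multi}
Let $G$ be an $\cL_t\cup\{K_{t,t}\}$-free graph with no $t$ pairwise
anticomplete induced copies of $S_{t,t,t}$. Then the tree independence number of
$G$ is at most $c(t)+a(3t+1,t)=t^{O(t)}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:hit}, some set $X$ with $\alpha(X)\le a(3t+1,t)$ meets every
induced $S_{t,t,t}$ in $G$. Apply Theorem~\ref{thm:main} to $G\sm X$, and add
$X$ to every bag.
\end{proof}

\end{document}
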